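\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\si}{\sigma}
\newcommand{\de}{\Delta}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Two weight inequalities for dyadic shifts]{A short proof of the two weight $L^{p}$-inequality for dyadic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of E. Vuorinen: under the quadratic $\mathscr{A}_{p,q}$-condition, a family of dyadic shifts is $\mathcal{R}$-bounded from $L^p(\si)$ into $L^q(w)$, $1<p,q<\infty$, if and only if it passes two quadratic tests. The proof uses one telescoping sum and a pointwise estimate for the paraproduct. It needs no stopping cubes, no Carleson embedding and no case analysis of pairs of cubes.

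The resulting bound is linear rather than quadratic in the complexity. An example shows that this is optimal when $q\le p$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of the two weight theorem for dyadic shifts due to E. Vuorinen \cite[Theorem 5.1]{V2}. Given Radon measures $\si$ and $w$ on $\R^N$ and a dyadic shift $T^\si$, one asks for the best constant $\|T^\si\|$ in
\begin{equation*}
\|T^\si f\|_{L^q(w)}\le \|T^\si\|\,\|f\|_{L^p(\si)}.
\end{equation*}
Its dependence on the \emph{complexity} of the shift matters, because Calder\'on--Zygmund operators are averages of series of shifts of growing complexity \cite{H}.

For $p=q=2$, F. Nazarov, S. Treil and A. Volberg \cite{NTV} showed that it is enough to test the operator and its adjoint on indicators of cubes. T. Hyt\"onen, C. P\'erez, S. Treil and A. Volberg \cite{HPTV} obtained polynomial dependence on the complexity under the joint $A_2$-condition. See also \cite{H}, and \cite{BCTW} for matrix measures and general filtrations. For $p=q\ne2$ indicators do not suffice, by an example of Nazarov described in \cite{V1}. Vuorinen \cite{V1,V2} therefore introduced \emph{quadratic} testing conditions, which L. Wu and G. Xie \cite{WX} have recently applied to one-sided singular integrals.

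Here is the result for a single shift. The definitions are given in Sections \ref{sec:A} and \ref{sec:shifts}.

\begin{theorem}\label{thm:single}
Let $1<p,q<\infty$, and let $\si$ and $w$ have finite quadratic $\mathscr{A}_{p,q}$-constant $[\si,w]_{p,q}$. Let $T^\si$ be a dyadic shift of complexity $\kappa$. Denote by $\mathcal{T}^\si$ the best constant in
\begin{equation*}
\Big\|\Big(\sum_i (a_i1_{Q_i}T^\si1_{Q_i})^2\Big)^{\frac12}\Big\|_{L^q(w)}
\le \mathcal{T}^\si\Big\|\Big(\sum_i a_i^21_{Q_i}\Big)^{\frac12}\Big\|_{L^p(\si)},
\end{equation*}
taken over all sequences of dyadic cubes $Q_i$ and real numbers $a_i$, and by $\mathcal{T}^w$ the same constant for the adjoint $T^w\colon L^{q'}(w)\to L^{p'}(\si)$. Then
\begin{equation*}
\mathcal{T}^\si+\mathcal{T}^w\lesssim\|T^\si\|\lesssim \mathcal{T}^\si+\mathcal{T}^w+(1+\kappa)[\si,w]_{p,q}.
\end{equation*}
\end{theorem}

This is a special case of Theorem \ref{thm:main}, which treats $\mathcal{R}$-bounded families. The upper bound in \cite{V2} is
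\begin{equation}\label{old}
(1+\kappa)(\mathcal{T}^\si+\mathcal{T}^w)+(1+\kappa)^2[\si,w]_{p,q},
\end{equation}
so the theorem is recovered in full, with one factor $1+\kappa$ to spare.

The proof in \cite{V2} reduces to functions of mean zero on one cube and expands both in martingale differences. It then sorts the pairs of cubes into disjoint, deeply nested and comparable ones. The deeply nested pairs form a paraproduct, which is estimated through principal cubes and a vector valued Carleson embedding. The other proofs of such theorems that we know \cite{NTV,HPTV,H,V1,BCTW} have a similar plan. We replace it by two observations.
\begin{itemize}
\item If only every $(\kappa+1)$-th generation of cubes is kept, the shift differs from its block diagonal part at one level by an operator whose values are constant on the cubes of the next level. Telescoping along these levels leaves just two symmetric sums.
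\item The increments of the squared running maximum of $f$ can serve as the coefficients in the quadratic test. The paraproduct is then controlled by the one line \eqref{key}.
\end{itemize}
Besides the Kahane--Khinchine inequality, we quote only the classical inequalities of Burkholder and Fefferman--Stein, which are also used in \cite{V2}.

The devices themselves have a history. Telescoping a bilinear form along conditional expectations goes back to T. Figiel \cite{Fi} and to G. Beylkin, R. Coifman and V. Rokhlin \cite{BCR}. Separating scales according to the complexity is familiar from \cite{LPR,HPTV}, where it serves to split the operator; here only the filtration is thinned. Summation against the increments of an increasing adapted sequence is a classical martingale technique, see A. Garsia \cite{G}. Lemma \ref{lem:A} is from \cite{V2}, and we include its short proof. We claim no priority for the improved constant when $p=q=2$; compare \cite{BCTW}.

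\section{Set up and preliminaries}

Throughout, $\si$ and $w$ are Radon measures on $\R^N$ and $\D=\bigcup_{j\in\Z}\D_j$ is a dyadic lattice, the cubes of $\D_j$ having side length $2^{-j}$. We write $|Q|$ for the volume of $Q$ and $Q^{(m)}$ for its $m$-th ancestor. For a Radon measure $\mu$ we put $\langle f,g\rangle_\mu=\int fg\ud\mu$, and $\langle f\rangle^\mu_Q$ is the $\mu$-average of $f$ on $Q$, taken to be $0$ if $\mu(Q)=0$. For a family of real functions we abbreviate
\begin{equation*}
\|(h_i)_i\|_{s,\mu}:=\Big\|\Big(\sum_i h_i^2\Big)^{\frac12}\Big\|_{L^s(\mu)}.
\end{equation*}
Unless stated otherwise, implicit constants depend only on the exponents.

\subsection*{Martingale differences}
Given $j_0\in\Z$ and an integer $r\ge1$, set
\begin{equation*}
\G_k:=\D_{j_0+kr},\qquad k\in\Z.
\end{equation*}
A \emph{$k$-step function} is a function that is constant on each cube of $\G_k$. Define
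\begin{equation*}
E^\mu_kh:=\sum_{Q\in\G_k}\langle h\rangle^\mu_Q1_Q\quad(k\ge0),\qquad E^\mu_k:=0\quad(k<0),
\end{equation*}
and $\de^\mu_k:=E^\mu_{k+1}-E^\mu_k$. Each $\de^\mu_k$, including $\de^\mu_{-1}=E^\mu_0$, is a self-adjoint projection that commutes with multiplication by $k$-step functions. If $k\ge0$, it annihilates $k$-step functions $\mu$-almost everywhere.

\subsection*{Two classical inequalities}
Let $1<s<\infty$, and let $(h_i)_i$ be a finite family in $L^s(\mu)$. Burkholder's square function inequality for Hilbert space valued martingales \cite{B} gives
\begin{equation}\label{B}
\|(\de^\mu_kh_i)_{i,k}\|_{s,\mu}\lesssim\|(h_i)_i\|_{s,\mu}.
\end{equation}
(It also follows from the scalar inequality, applied to $\sum_i\varepsilon_ih_i$ with random signs $\varepsilon_i$.) For $M^\mu h:=\sup_{Q\in\D}1_Q\langle|h|\rangle^\mu_Q$, the martingale form of the Fefferman--Stein inequality \cite{FS}, \cite[Section 3.2]{HNVW} gives
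\begin{equation}\label{FS}
\|(M^\mu h_i)_i\|_{s,\mu}\lesssim\|(h_i)_i\|_{s,\mu}.
\end{equation}
Both hold for arbitrary filtrations, with constants depending only on $s$. In particular the constants do not depend on $\mu$, $j_0$ or $r$.

\section{The quadratic $\mathscr{A}_{p,q}$-condition}\label{sec:A}

Let $1<p,q<\infty$. Following \cite{V2}, we denote by $[\si,w]_{p,q}$ the least constant such that
\begin{equation}\label{A}
\Big\|\Big(a_Q\frac{\si(Q)}{|Q|}1_Q\Big)_{Q\in\D}\Big\|_{q,w}\le[\si,w]_{p,q}\,\|(a_Q1_Q)_{Q\in\D}\|_{p,\si}
\end{equation}
for all real numbers $a_Q$. The \emph{quadratic $\mathscr{A}_{p,q}$-condition} asks that it be finite. We use it only to bound the positive operators
\begin{equation*}
P^\mu_jh:=\sum_{Q\in\D_j}\frac{1_Q}{|Q|}\int_Qh\ud\mu .
\end{equation*}

\begin{lem}\label{lem:A}
For all finite families of functions $h_i$ and integers $j_i$,
\begin{align*}
\|(P^\si_{j_i}h_i)_i\|_{q,w}&\lesssim[\si,w]_{p,q}\|(h_i)_i\|_{p,\si},\\
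\|(P^w_{j_i}h_i)_i\|_{p',\si}&\lesssim[\si,w]_{p,q}\|(h_i)_i\|_{q',w}.
\end{align*}
\end{lem}

\begin{proof}
Take $a_Q^2=\sum_{i:\,Q\in\D_{j_i}}(\langle h_i\rangle^\si_Q)^2$. The left side of \eqref{A} is then $\|(P^\si_{j_i}h_i)_i\|_{q,w}$, while $\sum_Qa_Q^21_Q\le\sum_i(M^\si h_i)^2$. So \eqref{FS} gives the first estimate. The second is its dual, since $\langle P^\si_jf,g\rangle_w=\langle f,P^w_jg\rangle_\si$.
\end{proof}

\section{Dyadic shifts}\label{sec:shifts}

A \emph{Haar function} of a cube $Q$, cancellative or not, is constant on the children of $Q$ and has absolute value $|Q|^{-1/2}1_Q$; nothing else about it will be used. A \emph{dyadic shift} with parameters $(m,n)$ and \emph{complexity} $\max\{m,n\}$ is an operator
\begin{equation*}
T^\si f(x)=\int t(x,y)f(y)\ud\si(y),\qquad t=\sum_{K\in\D}t_K,
\end{equation*}
where
\begin{equation*}
t_K(x,y)=\sum_{I^{(m)}=J^{(n)}=K}a_{IJK}\,h^J_I(y)\,h^I_J(x),\qquad |a_{IJK}|\le\frac{\sqrt{|I||J|}}{|K|},
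\end{equation*}
and $h^J_I$ and $h^I_J$ are Haar functions of $I$ and $J$, respectively. As in \cite{V2}, only finitely many $t_K$ are non-zero, and no estimate depends on their number. The formal adjoint is $T^wg(y)=\int t(x,y)g(x)\ud w(x)$.

If the complexity is at most $\kappa$ and $r:=\kappa+1$, then
\begin{gather}
|t_K(x,y)|\le 1_K(x)1_K(y)/|K|,\label{size}\\
t_K\text{ is constant on }Q\times R\text{ whenever }K\in\D_j\text{ and }Q,R\in\D_{j+r}.\label{const}
\end{gather}
These two properties are symmetric in $x$ and $y$, and they are all we need.

A family $\mathscr{T}$ of shifts is \emph{$\mathcal{R}$-bounded} from $L^p(\si)$ into $L^q(w)$ if
\begin{equation*}
\mathbb{E}\Big\|\sum_{u=1}^U\varepsilon_uT^\si_uf_u\Big\|_{L^q(w)}\le C\,\mathbb{E}\Big\|\sum_{u=1}^U\varepsilon_uf_u\Big\|_{L^p(\si)}
\end{equation*}
for all finite sequences $T^\si_u\in\mathscr{T}$ and $f_u\in L^p(\si)$, where the $\varepsilon_u$ are independent random signs. The least such $C$ is $\mathcal{R}(\mathscr{T})$. The Kahane--Khinchine inequality gives $\mathbb{E}\|\sum_u\varepsilon_uh_u\|_{L^s(\mu)}\simeq\|(h_u)_u\|_{s,\mu}$, so $\mathcal{R}(\mathscr{T})$ is comparable to the least $C$ in
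\begin{equation}\label{R}
\|(T^\si_uf_u)_u\|_{q,w}\le C\|(f_u)_u\|_{p,\si}.
\end{equation}
The \emph{quadratic testing constants} $\mathcal{T}^\si$ and $\mathcal{T}^w$ of $\mathscr{T}$ are the least constants in
\begin{align}
\|(a_u1_{Q_u}T^\si_u1_{Q_u})_u\|_{q,w}&\le\mathcal{T}^\si\|(a_u1_{Q_u})_u\|_{p,\si},\label{test}\\
\|(a_u1_{Q_u}T^w_u1_{Q_u})_u\|_{p',\si}&\le\mathcal{T}^w\|(a_u1_{Q_u})_u\|_{q',w},\label{dualtest}
\end{align}
over all finite sequences $a_u\in\R$, $Q_u\in\D$, $T^\si_u\in\mathscr{T}$, with repetitions allowed. By monotone convergence, infinite sequences give the same constants.

\begin{theorem}\label{thm:main}
Let $1<p,q<\infty$ and $[\si,w]_{p,q}<\infty$. A family $\mathscr{T}$ of dyadic shifts of complexity at most $\kappa$ is $\mathcal{R}$-bounded from $L^p(\si)$ into $L^q(w)$ if and only if $\mathcal{T}^\si$ and $\mathcal{T}^w$ are finite. Moreover,
\begin{equation*}
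\mathcal{T}^\si+\mathcal{T}^w\lesssim\mathcal{R}(\mathscr{T})\lesssim\mathcal{T}^\si+\mathcal{T}^w+(1+\kappa)[\si,w]_{p,q},
\end{equation*}
with implicit constants depending only on $p$ and $q$.
\end{theorem}

\begin{proof}
The lower bound follows by taking $f_u=a_u1_{Q_u}$ in \eqref{R} and in its dual inequality.

For the upper bound fix $T^\si_1,\dots,T^\si_U\in\mathscr{T}$. We regard $f=(f_u)_u$ and $g=(g_u)_u$ as $\R^U$-valued functions in $L^p(\si)$ and $L^{q'}(w)$, and write
\begin{equation*}
Tf:=(T^\si_uf_u)_u,\qquad T^*g:=(T^w_ug_u)_u.
\end{equation*}
Kernels, products, absolute values, maxima and inequalities are understood coordinatewise, and norms and pairings include the sum over $u$. The argument therefore reads exactly as for a single shift.

Let $r=\kappa+1$. Choose $j_0$ and then $d\ge1$ so that each cube $K$ occurring in one of the shifts lies inside a cube of $\G_0$, and all the kernels are constant on $Q\times R$ for $Q,R\in\G_d$.

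\subsection*{Block diagonal parts}
Define
\begin{equation*}
L_jh:=\sum_{Q\in\G_j}1_QT(1_Qh).
\end{equation*}
We record three properties of these operators.

First, if $j<k$ and $\varphi$ is a $j$-step function, then $w$-almost everywhere
\begin{equation}\label{local}
\de^w_kT=\de^w_kL_j\qquad\text{and}\qquad\de^w_kT\varphi=\varphi\,\de^w_kT1.
\end{equation}
Indeed, $T=L_j$ if $j\le0$. If $j>0$, the kernel of $T-L_j$ is $t(x,y)$ restricted to the pairs $x,y$ in different cubes of $\G_j$. Only cubes $K$ larger than those of $\G_j$ contribute to it. By \eqref{const}, $(T-L_j)h$ is thus a $(j+1)$-step function, which $\de^w_k$ annihilates. The second identity follows from the first, because multiplication by $\varphi$ commutes with both $L_j$ and $\de^w_k$.

Second, for finitely many $j$-step functions $\varphi_j$,
\begin{equation}\label{step}
\|(L_j\varphi_j)_j\|_{q,w}\le\mathcal{T}^\si\|(\varphi_j)_j\|_{p,\si}.
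\end{equation}
Since the cubes of $\G_j$ are disjoint, this is just \eqref{test}, indexed by the triples $(u,j,Q)$ with $Q\in\G_j$, the coefficient being the value of the $u$-th coordinate of $\varphi_j$ on $Q$.

Third, for finitely many arbitrary functions $h_k$,
\begin{equation}\label{near}
\big\|\big((L_{k-1}-L_{k+1})h_k\big)_k\big\|_{q,w}\lesssim r[\si,w]_{p,q}\|(h_k)_k\|_{p,\si}.
\end{equation}
Indeed, the kernel of $L_{k-1}-L_{k+1}$ is $t(x,y)$ restricted to the pairs that share a cube of $\G_{k-1}$ but not a cube of $\G_{k+1}$. The smallest dyadic cube $Q$ containing such a pair belongs to one of $2r$ consecutive generations, and $|t(x,y)|\le\sum_{K\supseteq Q}|K|^{-1}\le2/|Q|$ by \eqref{size}. Hence
\begin{equation}\label{dom}
|(L_{k-1}-L_{k+1})h_k|\le2\sum_{i=0}^{2r-1}P^\si_{j_0+(k-1)r+i}|h_k|,
\end{equation}
and we apply Lemma \ref{lem:A} for each $i$.

\subsection*{Telescoping}
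From now on $k$ runs over $-1\le k<d$. Put
\begin{equation*}
\bar f_k:=\tfrac12(E^\si_kf+E^\si_{k+1}f),\qquad\bar g_k:=\tfrac12(E^w_kg+E^w_{k+1}g).
\end{equation*}
The quantity $\langle TE^\si_kf,E^w_kg\rangle_w$ goes from $0$ at level $-1$ to $\langle Tf,g\rangle_w$ at level $d$. Summing its increments gives
\begin{equation}\label{tele}
\langle Tf,g\rangle_w=\sum_k\langle T\bar f_k,\de^w_kg\rangle_w+\sum_k\langle\de^\si_kf,T^*\bar g_k\rangle_\si .
\end{equation}
By H\"older's inequality and \eqref{B}, the first sum satisfies
\begin{equation*}
\Big|\sum_k\langle\de^w_kT\bar f_k,\de^w_kg\rangle_w\Big|\lesssim\|(\de^w_kT\bar f_k)_k\|_{q,w}\,\|g\|_{q',w}.
\end{equation*}
The second sum has the same form with $(T,\si,w,p,q)$ replaced by $(T^*,w,\si,q',p')$. There one uses \eqref{dualtest} and the second estimate of Lemma \ref{lem:A}. So it is enough to prove
\begin{equation}\label{goal}
\|(\de^w_kT\bar f_k)_k\|_{q,w}\lesssim\big(\mathcal{T}^\si+r[\si,w]_{p,q}\big)\|f\|_{p,\si}.
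\end{equation}
We split
\begin{equation*}
\bar f_k=\psi_k+E^\si_{k-1}f,\qquad\psi_k:=\de^\si_{k-1}f+\tfrac12\de^\si_kf.
\end{equation*}

\subsection*{The diagonal part}
Each $\psi_k$ is a $(k+1)$-step function, and $\|(\psi_k)_k\|_{p,\si}\lesssim\|f\|_{p,\si}$ by \eqref{B}. Using \eqref{local} and \eqref{B}, and then \eqref{step} and \eqref{near}, we get
\begin{align*}
\|(\de^w_kT\psi_k)_k\|_{q,w}
&=\|(\de^w_kL_{k-1}\psi_k)_k\|_{q,w}\lesssim\|(L_{k-1}\psi_k)_k\|_{q,w}\\
&\le\|(L_{k+1}\psi_k)_k\|_{q,w}+\big\|\big((L_{k-1}-L_{k+1})\psi_k\big)_k\big\|_{q,w}\\
&\lesssim\big(\mathcal{T}^\si+r[\si,w]_{p,q}\big)\|f\|_{p,\si}.
\end{align*}

\subsection*{The paraproduct part}
Let $f^*_j:=\max_{i\le j}|E^\si_if|$, so that $f^*_{-1}=0$, and define the $j$-step functions
\begin{equation*}
\varphi_j:=\big((f^*_j)^2-(f^*_{j-1})^2\big)^{\frac12},\qquad0\le j<d.
\end{equation*}
Their squares telescope, whence
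\begin{equation*}
|E^\si_{k-1}f|^2\le\sum_{j<k}\varphi_j^2\qquad\text{and}\qquad\sum_j\varphi_j^2\le(M^\si f)^2 .
\end{equation*}
Applying \eqref{local} to $E^\si_{k-1}f$ and then to each $\varphi_j$, we obtain $w$-almost everywhere
\begin{equation}\label{key}
|\de^w_kTE^\si_{k-1}f|^2
\le\sum_{j<k}\varphi_j^2\,|\de^w_kT1|^2
=\sum_{j<k}|\de^w_kL_j\varphi_j|^2 .
\end{equation}
Now \eqref{B}, \eqref{step} and \eqref{FS}, in this order, give
\begin{align*}
\|(\de^w_kTE^\si_{k-1}f)_k\|_{q,w}
&\le\|(\de^w_kL_j\varphi_j)_{j,k}\|_{q,w}\lesssim\|(L_j\varphi_j)_j\|_{q,w}\\
&\le\mathcal{T}^\si\|(\varphi_j)_j\|_{p,\si}\lesssim\mathcal{T}^\si\|f\|_{p,\si}.
\end{align*}
This proves \eqref{goal}. By \eqref{tele} and duality, \eqref{R} holds with the asserted constant.
\end{proof}

\subsection*{A weaker condition on the measures}
The rest of the note is not needed for Theorem \ref{thm:main}. Enumerate the children of each cube $Q$ in any way as $Q_1,\dots,Q_{2^N}$. Let $[\si,w]^*_{p,q}$ be the least constant such that
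\begin{equation*}
\Big\|\Big(a_Q\frac{\si(Q_\alpha)}{|Q_\alpha|}1_{Q_\beta}\Big)_{Q\in\D}\Big\|_{q,w}\le[\si,w]^*_{p,q}\,\|(a_Q1_{Q_\alpha})_{Q\in\D}\|_{p,\si}
\end{equation*}
for all real $a_Q$ and all $\alpha\ne\beta$. In \cite[Theorem 5.4]{V2} this constant replaces $[\si,w]_{p,q}$ in \eqref{old} for those shifts in which $I$ and $J$ always lie in different children of $K$. The proof above shows that this restriction on the shifts is unnecessary.

\begin{theorem}
Theorem \ref{thm:main} holds with $[\si,w]^*_{p,q}$ in place of $[\si,w]_{p,q}$, the implicit constants now depending also on $N$.
\end{theorem}

\begin{proof}
The condition on the measures entered only through \eqref{dom}. The points $x$ and $y$ considered there lie in different children of $Q$. We may therefore replace $P^\si_j$ in \eqref{dom} by $\sum_{\alpha\ne\beta}P^\si_{j,\alpha,\beta}$, where
\begin{equation*}
P^\mu_{j,\alpha,\beta}h:=\sum_{Q\in\D_j}\frac{1_{Q_\beta}}{|Q|}\int_{Q_\alpha}h\ud\mu .
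\end{equation*}
For fixed $\alpha\ne\beta$, Lemma \ref{lem:A} holds for these operators with the constant $[\si,w]^*_{p,q}$. In its proof one takes the averages over $Q_\alpha$ instead of $Q$, and notes that the adjoint of $P^\si_{j,\alpha,\beta}$ is $P^w_{j,\beta,\alpha}$.
\end{proof}

\section{An example related to the complexity}

We finish by showing that linear growth in $\kappa$ cannot be avoided when $q\le p$.

\begin{lem}
Let $1<q\le p<\infty$ and $\kappa\ge1$. There are measures $\si,w$ and a shift $T^\si$ of complexity $\kappa$ such that $[\si,w]_{p,q}$, $\mathcal{T}^\si$ and $\mathcal{T}^w$ are at most $1$, but $\|T^\si\|\ge\kappa$.
\end{lem}

\begin{proof}
Let $\si=w$ be the Lebesgue measure restricted to a cube $Q_0\in\D_0$. This is a probability measure and $\si(Q)\le|Q|$, so $[\si,w]_{p,q}\le1$.

Choose $e$ with $|e|=1_{Q_0}$ that is constant on the cubes of $\D_\kappa$ and has integral zero on those of $\D_{\kappa-1}$. Put
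\begin{equation*}
t_K(x,y)=\frac{1_K(x)e(x)\,1_K(y)e(y)}{|K|}\qquad\text{for }K\in\D_j,\ 0\le j<\kappa,
\end{equation*}
and $t_K=0$ otherwise. This defines a shift with parameters $(\kappa,\kappa)$, non-cancellative Haar functions and a symmetric kernel. Since $T^\si e=\kappa e$, its norm is at least $\kappa$.

Let $Q\in\D_i$. If $i<\kappa$, then $e$ has integral zero on every $K\cap Q$, so $T^\si1_Q=0$. If $i\ge\kappa$, then $|T^\si1_Q|\le|Q|\sum_{0\le j<\kappa}2^{jN}\le1$. Thus $|1_QT^\si1_Q|\le1_Q$ for every $Q$. As $q\le p$ and $p'\le q'$, both testing constants are at most $1$.
\end{proof}

\end{document}
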